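\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Extremal K\"ahler hypersurfaces]{Complex hypersurfaces of projective space with constant scalar curvature or extremal metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Loi, Salis, and Zuddas predicts that every complex submanifold of $\CP^m$ whose induced K\"ahler metric is extremal is an open subset of a flag manifold. For hypersurfaces, the Einstein case was settled by Smyth and by Chern in 1967. The case of constant scalar curvature was settled under a compactness assumption by Kobayashi in 1967 and by Kon in 1975, and C.~Li obtained restrictions on general extremal hypersurfaces. In this article, we prove the conjecture for hypersurfaces of every dimension, with no global assumption: an extremal complex hypersurface of $\CP^{n+1}$ is an open subset of a hyperplane or of the standard quadric. In particular, the theorem of Kobayashi is a local one. The same conclusion holds if the Ricci tensor or the curvature tensor has constant length.
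\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

A classical question in K\"ahler geometry asks which canonical metrics are induced by holomorphic immersions into complex projective space. The expected answer is the following \cite[Conjecture 1(ii)]{LSZ}:

\begin{conjecture}[{\bf Loi--Salis--Zuddas}]\label{conj1}
An extremal K\"ahler manifold which admits a holomorphic isometric immersion into a finite dimensional complex projective space is an open subset of a flag manifold with a homogeneous K\"ahler metric.
\end{conjecture}

A real function $\varphi$ on a K\"ahler manifold $(M^n,g)$ is said to have {\em holomorphic gradient} if the vector field $\sum g^{i\bar j}\,\partial_{\bar j}\varphi\,\partial_i$ is holomorphic. The metric is {\em extremal} if its scalar curvature has holomorphic gradient. Thus metrics of constant scalar curvature, and in particular K\"ahler--Einstein metrics, are extremal. The conjecture is a local one, as $M$ is not assumed to be compact or complete.

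In codimension one, the known examples are the hyperplanes and the {\em standard quadrics}, namely, the images under $U(n+2)$ of
$$ Q^n=\{[\xi]\in \CP^{n+1} \mid (\xi^0)^2+\cdots+(\xi^{n+1})^2=0\}. $$
Smyth \cite{Smyth} proved in 1967 that there are no other complete Einstein hypersurfaces, and Chern \cite{Chern} removed the completeness assumption. Takahashi \cite{Takahashi} and Nomizu and Smyth \cite{NS} extended this to hypersurfaces with parallel Ricci tensor. In higher codimension, Einstein submanifolds were classified by Hano \cite{Hano} among complete intersections and by Tsukada \cite{Tsukada} in codimension two. For recent work on Einstein surfaces, see \cite{LC}.

Less is known when only the scalar curvature is prescribed. Kobayashi \cite{Kobayashi} showed in 1967 that a {\em compact} embedded hypersurface with constant scalar curvature is a hyperplane or a standard quadric, and Kon \cite{Kon} extended this to compact immersed hypersurfaces. Loi, Salis, and Zuddas \cite{LSZ} confirmed Conjecture \ref{conj1} for radial metrics. C.~Li \cite{Li} proved that every extremal submanifold extends to a complete immersed one. He also showed that an extremal hypersurface with non-constant scalar curvature must have dimension $n\geq 3$ and must obey an upper bound on its scalar curvature \cite[Theorem 5.4]{Li}. To our knowledge, the case of non-compact hypersurfaces has remained open, even for constant scalar curvature.

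Our main result settles Conjecture \ref{conj1} in codimension one.

\begin{theorem}\label{thm1}
Let $M^n$, $n\geq 1$, be a connected complex hypersurface immersed in $\CP^{n+1}$. If the induced metric is extremal, then the image of $M$ is an open subset of a hyperplane or of a standard quadric.
\end{theorem}

The proof applies to many other curvature functions. We normalize the Fubini--Study metric to have K\"ahler form $\sqrt{-1}\,\partial\bar\partial\log|\xi|^2$, and denote by $\lambda_1,\ldots,\lambda_n\geq 0$ the squares of the singular values of the second fundamental form of $M$. In a unitary frame which diagonalizes this form, the Gauss equation reads
$$ R_{i\bar jk\bar\ell}=\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}-\sqrt{\lambda_i\lambda_j}\,\delta_{ik}\delta_{j\ell}. $$
Hence the eigenvalues of the Ricci tensor are $n+1-\lambda_i$, and the scalar curvature $s$ and the length of $R$ are given by
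\begin{equation}\label{eq:gauss}
s=n(n+1)-\sum_i\lambda_i,\qquad |R|^2=2n(n+1)-4\sum_i\lambda_i+\Big(\sum_i\lambda_i\Big)^2 .
\end{equation}
Let us call a real symmetric polynomial $\Phi$ in $n$ variables {\em admissible} if it has degree $d\geq 1$ and its homogeneous part $\Phi_d$ of degree $d$ has no zero in $[0,\infty)^n$ other than the origin.

\begin{theorem}\label{thm2}
Let $M^n$, $n\geq 1$, be a connected complex hypersurface immersed in $\CP^{n+1}$, and let $\Phi$ be admissible. If the function $\Phi(\lambda_1,\ldots,\lambda_n)$ has holomorphic gradient, then the image of $M$ is an open subset of a hyperplane or of a standard quadric.
\end{theorem}

By \eqref{eq:gauss}, Theorem \ref{thm1} is the case $\Phi=s$. The polynomials giving $|R|^2$ and $\tr(\Ric^k)$ are admissible as well, so we obtain the following:

\begin{corollary}\label{cor}
For a connected complex hypersurface $M^n$ immersed in $\CP^{n+1}$, the following are equivalent:
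\begin{enumerate}
\item the scalar curvature, or equivalently the length of the second fundamental form, is constant;
\item $\tr(\Ric^k)$ is constant for some integer $k\geq 1$;
\item the curvature tensor has constant length;
\item the image of $M$ is an open subset of a hyperplane or of a standard quadric.
\end{enumerate}
\end{corollary}

Let us outline the proof of Theorem \ref{thm2}. We denote by $r$ the maximal rank of the second fundamental form, which is also the generic rank of the Gauss map, and we treat the cases $r<n$ and $r=n$ separately.

A function with holomorphic gradient is the restriction of a bounded function on $\CP^{n+1}$. When $0<r<n$, the hypersurface is ruled by linear spaces, and its curvature blows up at their focal points. This gives a contradiction, which is worked out in \S\ref{degenerate}.

When $r=n$, we regard $z$ and $\bar z$ as independent variables. The $\lambda_i$ then become the eigenvalues of a matrix of the form
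$$ B=\frac{K}{N^3}\,B_0, $$
where $K$ is the pairing of two points of $M$ and $N$ is the pairing of their tangent hyperplanes. The hypothesis forces the triple pole along $N=0$ to cancel. On a small piece of $M$ the function $N$ has no zeros, and $M$ is not known to be algebraic, so we study this pole through the minimal prime ideals over $N$ in a suitable ring of functions. The outcome is that a general tangent hyperplane meets the conjugate of the dual variety of $M$ only inside the asymptotic cone. This is carried out in \S\ref{primes}. In \S\ref{quadric} we show that only the standard quadric has this property.

We add two remarks. First, the use of $z$ and $\bar z$ as independent variables goes back to Calabi \cite{Calabi}, and algebras of finite sums $\sum f_l\overline{g_l}$ were applied to K\"ahler immersions by Umehara \cite{Umehara}. Secondly, in codimension $p\geq 2$ the function $N$ is replaced by a $p\times p$ determinant, and the argument of \S\ref{primes} does not carry over as it stands. We make no claim about Conjecture \ref{conj1} in that case.

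\vspace{0.3cm}

\section{Preliminaries}\label{prelim}

For $\xi,\eta\in\C^{n+2}$ we write $\xi\cdot\eta=\sum_a\xi^a\eta^a$ for the {\em bilinear} product. Components of vectors are denoted by superscripts, while subscripts on vectors denote partial derivatives. The indices $i,j,k,\ell$ run from $1$ to $n$, and $\alpha,\beta$ run from $0$ to $n$.

Let $U\subset\C^n$ be a polydisc centered at the origin, used as a coordinate chart on $M$, and let $X:U\to\C^{n+2}\setminus\{0\}$ be a holomorphic lift of the immersion. Put $X_0=X$. The vectors $X_0,\ldots,X_n$ are linearly independent, so the formula
$$ \nu\cdot\xi=\det(X_0,X_1,\ldots,X_n,\xi) $$
defines a nowhere vanishing holomorphic map $\nu:U\to\C^{n+2}$. The tangent hyperplane at $z$ is $T_z=\{[\xi]\mid\nu(z)\cdot\xi=0\}$, and $[\nu]$ is the Gauss map. Differentiating $\nu\cdot X_\alpha=0$ gives
\begin{equation}\label{eq:h}
\nu_i\cdot X=0,\qquad h_{ik}:=\nu\cdot X_{ik}=-\nu_i\cdot X_k .
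\end{equation}
The symmetric matrix $h=(h_{ik})$ represents the second fundamental form. By \eqref{eq:h}, its kernel is the kernel of the differential of $[\nu]$. We set
\begin{equation}\label{eq:KN}
K=X\cdot\overline X,\qquad N=\nu\cdot\overline\nu,\qquad g_{i\bar j}=\partial_i\partial_{\bar j}\log K,\qquad g^{\vee}_{i\bar j}=\partial_i\partial_{\bar j}\log N .
\end{equation}
Thus $g$ is the induced metric, and $g^\vee$ is the pullback of the Fubini--Study metric by the Gauss map. Let $\cG=(X_\alpha\cdot\overline{X_\beta})$ be the Gram matrix, let $C_{\alpha\beta}$ be the cofactor of its $(\alpha,\beta)$ entry, and let $C=(C_{ij})_{1\leq i,j\leq n}$.

\begin{lemma}\label{lemmaB}
We have $\det\cG=N$. The numbers $\lambda_1,\ldots,\lambda_n$ are the eigenvalues of $g^\vee$ with respect to $g$, and they are also the eigenvalues of the matrix
\begin{equation}\label{eq:B}
B=\frac{K}{N^3}\,B_0,\qquad\mbox{where}\quad B_0=C\,\overline h\;{}^t\!C\,h .
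\end{equation}
\end{lemma}

\begin{proof}
The first assertion is the Cauchy--Binet formula. Next, we check that
\begin{equation}\label{eq:gvee}
g^\vee_{i\bar j}=\frac{1}{KN}\sum_{k,\ell}g^{k\bar\ell}\,h_{ik}\,\overline{h_{j\ell}} .
\end{equation}
Both sides are tensors which depend neither on the lift nor on the choice of unitary coordinates in $\C^{n+2}$. So we may assume that $X_0,\ldots,X_n,\nu$ is the standard basis at the given point. There $K=N=1$, $g_{i\bar j}=\delta_{ij}$, and $g^\vee_{i\bar j}$ is the Hermitian product of the components of $\nu_i$ and $\nu_j$ orthogonal to $\nu$. By \eqref{eq:h}, this is $\sum_kh_{ik}\overline{h_{jk}}$. This proves \eqref{eq:gvee} and identifies the eigenvalues of $g^\vee$ with the $\lambda_i$.

The matrix $(Kg_{i\bar j})$ is the Schur complement of the entry $\cG_{00}=K$ in $\cG$. Its inverse is therefore the corresponding block of $\cG^{-1}$, which means that $g^{i\bar j}=KC_{ij}/N$. Substituting this into \eqref{eq:gvee}, we find that $\sum_jg^{i\bar j}g^\vee_{k\bar j}$ is the $(i,k)$ entry of $B$.
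\end{proof}

We will use repeatedly the fact that a holomorphic function of $(z,w)\in U\times U$ which vanishes on the set $\{w=\bar z\}$ vanishes identically. Write
\begin{equation}\label{eq:YP}
Y(w)=\overline{X(\bar w)},\qquad P(w)=\overline{\nu(\bar w)},\qquad h'(w)=\overline{h(\bar w)},
\end{equation}
and put $Y_0=Y$. These are holomorphic in $w$. The next lemma is known (compare \cite[Lemma 4.1]{Li}), and we include its short proof.

\begin{lemma}\label{lemmapot}
If $\varphi$ is a real function on $U$ with holomorphic gradient, then there is a constant matrix $L$ such that $K\varphi=(LX)\cdot\overline X$.
\end{lemma}

\begin{proof}
Let $V$ be the holomorphic gradient of $\varphi$. Then $\partial_{\bar j}\varphi=\sum_iV^ig_{i\bar j}=\partial_{\bar j}(V\log K)$, so $\varphi=V\log K+f$ with $f$ holomorphic. Hence $K\varphi=\Xi\cdot\overline X$, where $\Xi=\sum_iV^iX_i+fX$ is holomorphic. As $K\varphi$ is real, we get
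$$ \Xi(z)\cdot Y(w)=X(z)\cdot\overline{\Xi(\bar w)}\qquad\mbox{on } U\times U. $$
Choose a basis $y_1,\ldots,y_e$ of the linear span of the components of $Y$, and write the left hand side as $\sum_lu_l(z)y_l(w)$. Evaluating at points $w_1,\ldots,w_e$ where the matrix of values of the $y_l$ is invertible, we see that each $u_l$ is a constant linear combination of the components of $X$. Setting $w=\bar z$ gives the lemma.
\end{proof}

Finally, we need a standard fact from differential algebra (compare \cite{Seidenberg}). No Noetherian assumption is required.

\begin{lemma}\label{lemmader}
Let $\cA$ be a commutative $\C$-algebra, let $N\in\cA$, and let $\fp$ be a minimal prime ideal over $N\cA$. If $D$ is a derivation of $\cA$ with $DN=0$, then $D\fp\subset\fp$.
\end{lemma}

\begin{proof}
Let $f\in\fp$. By minimality, $f$ is nilpotent in the localization of $\cA/N\cA$ at $\fp$. So there are $u\notin\fp$ and $m\geq 1$ with $(uf)^m\in N\cA$. The ideal $N\cA$ is stable under $D$, hence $D^m\big((uf)^m\big)\in\fp$. By the Leibniz rule, this element equals $m!\,\big(D(uf)\big)^m$ plus a multiple of $uf$. Therefore $D(uf)\in\fp$. It follows that $u\,Df\in\fp$, and so $Df\in\fp$.
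\end{proof}

\vspace{0.3cm}

\section{Hypersurfaces with \texorpdfstring{$r<n$}{r < n}}\label{degenerate}

In this section we prove Theorem \ref{thm2} when the Gauss map is degenerate. The linearity of its fibers and the existence of focal points on them are classical (see \cite{GH}, and \cite{Abe} for the related rigidity of complete submanifolds). We derive both facts in the course of the proof.

\begin{proposition}\label{prop1}
Under the assumptions of Theorem \ref{thm2}, if $r<n$, then the image of $M$ lies in a hyperplane.
\end{proposition}

\begin{proof}
If $r=0$, the Gauss map is constant and we are done. Suppose that $0<r<n$, and put $m=n-r\geq 1$.

On a small open subset $M_0\subset M$ where the Gauss map has rank $r$, it is the composition of a submersion $s=(s_1,\ldots,s_r)$ onto a polydisc $S\subset\C^r$ and an immersion of $S$. After multiplying $\nu$ by a nowhere vanishing holomorphic function, which does not change $g^\vee$, we may regard $\nu$ as a function of $s$. Then $\nu,\partial_{s_1}\nu,\ldots,\partial_{s_r}\nu$ are linearly independent, so the space
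$$ E_s=\{\xi\in\C^{n+2}\mid\nu\cdot\xi=0,\ \ \partial_{s_\rho}\nu\cdot\xi=0\ \mbox{ for }1\leq\rho\leq r\} $$
has dimension $m+1$. By \eqref{eq:h}, the $m$-dimensional fiber of $M_0$ over $s$ lies in ${\mathbb P}(E_s)$. Shrinking $S$ and $M_0$, choose a holomorphic basis $e_0(s),\ldots,e_m(s)$ of $E_s$, and define
$$ f:S\times\CP^m\to\CP^{n+1},\qquad f(s,[t])=[\xi(s,t)],\qquad\xi(s,t)=\sum_{a=0}^mt_ae_a(s). $$
Then $M_0$ is identified with an open subset of $S\times\CP^m$, on which $f$ is the given immersion. The set $\Omega$ where $f$ is an immersion is the complement of a proper analytic subset, so it is connected and dense. We have
\begin{equation}\label{eq:conormal}
\nu\cdot\partial_{s_\rho}\xi=-\partial_{s_\rho}\nu\cdot\xi=0,
\end{equation}
so $[\nu(s)]$ is the Gauss map of $f$ on all of $\Omega$. Denote by $g$ and $g^\vee$ the pullbacks of the Fubini--Study metric by $f$ and $[\nu]$. They are smooth non-negative forms on the whole of $S\times\CP^m$.

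By Lemma \ref{lemmapot}, there is a constant matrix $L$ such that
$$ \Phi(\lambda_1,\ldots,\lambda_n)=\frac{(L\xi)\cdot\overline\xi}{\xi\cdot\overline\xi} $$
on an open subset of $M_0$. Both sides are real analytic on $\Omega$, so the equality holds throughout $\Omega$. The right hand side is bounded. Since $\Phi$ is admissible and $\lambda_i\geq 0$, it follows that the $\lambda_i$ are bounded by a constant $c$. By continuity,
\begin{equation}\label{eq:bound}
g^\vee\leq c\,g\qquad\mbox{on } S\times\CP^m .
\end{equation}

Now fix $s$. The entries of the $r\times r$ matrix $(\partial_{s_\rho}\nu\cdot\partial_{s_\sigma}\xi)$ are linear in $t$. As $r\geq 1$ and $m\geq 1$, its determinant vanishes at some $[t]\in\CP^m$. At this point there is a non-zero $u\in T_sS$ such that $\partial_{s_\rho}\nu\cdot\partial_u\xi=0$ for all $\rho$. Together with \eqref{eq:conormal}, this says that $\partial_u\xi\in E_s$. So we can find a vector $u'$ tangent to $\CP^m$ with $df(u+u')=0$. The vector $u+u'$ has length zero with respect to $g$. Its length with respect to $g^\vee$ is positive, because $[\nu]$ is an immersion of $S$. This contradicts \eqref{eq:bound}, and the proposition is proved.
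\end{proof}

\vspace{0.3cm}

\section{Hypersurfaces with \texorpdfstring{$r=n$}{r = n}: the poles of the curvature}\label{primes}

For the rest of the article we assume that $r=n$, and we choose the chart $U$ so that $\det h$ has no zeros. By \eqref{eq:h}, this implies that
\begin{equation}\label{eq:nondeg}
\nu,\nu_1,\ldots,\nu_n\ \mbox{ are linearly independent, and their common annihilator is the line }\C X.
\end{equation}

Let $\cF$ and $\cF'$ be the fields of meromorphic functions on $U$ in the variables $z$ and $w$, respectively, and let
$$ \cA=\cF\otimes_{\C}\cF' . $$
Since the variables are separate, $\cA$ embeds into the field of meromorphic functions on $U\times U$, as the ring of finite sums $\sum f_l(z)g_l(w)$. The operators $\partial_{z_i}$ and $\partial_{w_j}$ are derivations of $\cA$. With $Y$, $P$, $h'$ as in \eqref{eq:YP}, we now write
$$ K=X\cdot Y,\qquad N=\nu\cdot P,\qquad\cG=(X_\alpha\cdot Y_\beta),\qquad B_0=C\,h'\;{}^t\!C\,h, $$
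where $C$ is again formed from the cofactors of $\cG$. All of these have entries in $\cA$, and they reduce to the quantities of \S\ref{prelim} when $w=\bar z$. In particular, $\det\cG=N$.

Choose $Z^1,\ldots,Z^n\in\cF^{n+2}$ with $Z^i\cdot X=0$ and $Z^i\cdot X_k=\delta_{ik}$, and consider the quadratic form
\begin{equation}\label{eq:Q}
Q(\xi)=\sum_{i,k}h_{ik}\,(Z^i\cdot\xi)(Z^k\cdot\xi),
\end{equation}
whose coefficients lie in $\cF$. On the tangent hyperplane it is the second fundamental form:
\begin{equation}\label{eq:QT}
Q\Big(\sum_\alpha p^\alpha X_\alpha\Big)=h(p,p):=\sum_{i,k}h_{ik}p^ip^k .
\end{equation}
The goal of this section is the following proposition.

\begin{proposition}\label{prop2}
Under the assumptions of Theorem \ref{thm2}, if $r=n$, then some power of $Q(P)$ is divisible by $N$ in $\cA$.
\end{proposition}

\begin{proof}
The radical of $N\cA$ is the intersection of the minimal primes over it. So we fix such a prime $\fp$ and show that $Q(P)\in\fp$. We compute in the fraction field $\Bbbk$ of $\cA/\fp$, and write $\equiv$ for equality in $\Bbbk$. Derivatives are always taken in $\cA$ before passing to $\Bbbk$.

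The fields $\cF$ and $\cF'$ embed into $\Bbbk$. Hence $h$ and $h'$ are invertible over $\Bbbk$, and \eqref{eq:nondeg} holds over $\Bbbk$. Likewise, the $X_\alpha$ form a basis of the annihilator of $\nu$ in $\Bbbk^{n+2}$, and the $Y_\beta$ form a basis of the annihilator of $P$. Since $\nu\cdot P=N\equiv 0$, there are $p^\alpha,q^\beta\in\Bbbk$ such that
$$ P\equiv\sum_\alpha p^\alpha X_\alpha,\qquad\nu\equiv\sum_\beta q^\beta Y_\beta . $$
Put $p=(p^1,\ldots,p^n)$ and $q=(q^1,\ldots,q^n)$. By \eqref{eq:QT} we have $Q(P)\equiv h(p,p)$, so we need to prove that $h(p,p)\equiv 0$. From \eqref{eq:h} and its conjugate we get
\begin{equation}\label{eq:dN}
\partial_{z_i}N=\nu_i\cdot P\equiv-\sum_kh_{ik}p^k,\qquad\partial_{w_j}N=\nu\cdot P_j\equiv-\sum_\ell h'_{j\ell}q^\ell .
\end{equation}

For $f\in\cA$, let $df\in\Bbbk^{2n}$ be the vector of its partial derivatives in $z$ and $w$. If $\delta$ and $\delta'$ are any two of these partial derivatives, then the derivation $(\delta N)\delta'-(\delta'N)\delta$ annihilates $N$. By Lemma \ref{lemmader} it preserves $\fp$, so $df\wedge dN\equiv 0$ for every $f\in\fp$. In view of \eqref{eq:dN}, we conclude that
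\begin{equation}\label{eq:tangent}
\mbox{if }(p,q)\not\equiv(0,0)\mbox{ and }f\in\fp,\mbox{ then }df\equiv\mu\,dN\mbox{ for some }\mu\in\Bbbk .
\end{equation}

\vspace{0.25cm}

\noindent {\bf Claim 1.} $K\,h(p,p)\,h'(q,q)\equiv 0$.

\vspace{0.1cm}

Write $\Phi=\Phi_0+\cdots+\Phi_d$ as a sum of homogeneous parts. For a square matrix $A$, let $\Phi_e(A)$ be the value of $\Phi_e$ on its eigenvalues. It is a homogeneous polynomial of degree $e$ in the entries of $A$. By Lemmas \ref{lemmaB} and \ref{lemmapot}, we have
\begin{equation}\label{eq:main}
\sum_{e=0}^dK^{e+1}N^{3(d-e)}\,\Phi_e(B_0)=N^{3d}\,(LX)\cdot Y
\end{equation}
when $w=\bar z$. Both sides are holomorphic on $U\times U$, so \eqref{eq:main} is an identity in $\cA$. Since $N\equiv 0$ and $d\geq 1$, it gives
\begin{equation}\label{eq:lead}
K^{d+1}\Phi_d(B_0)\equiv 0 .
\end{equation}

A vector $\sum c^\alpha X_\alpha$ is annihilated by all the $Y_\beta$ exactly when it is a multiple of $P$. So the left kernel of $\cG$ over $\Bbbk$ is the line spanned by $(p^\alpha)$. Similarly, its right kernel is the line spanned by $(q^\beta)$. Thus $\cG$ has rank $n$ over $\Bbbk$, and its cofactors are $C_{\alpha\beta}\equiv\kappa\,p^\alpha q^\beta$ with $\kappa\not\equiv 0$. Regarding $p$ as a column vector, we obtain
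$$ B_0\equiv\kappa^2\,h'(q,q)\;p\;{}^t\!p\,h . $$
This matrix has rank at most one, and its trace is $\kappa^2h(p,p)h'(q,q)$. Therefore
$$ \Phi_d(B_0)\equiv\Phi_d(1,0,\ldots,0)\,\big(\kappa^2h(p,p)\,h'(q,q)\big)^d . $$
As $\Phi$ is admissible, $\Phi_d(1,0,\ldots,0)\neq 0$, and the claim follows from \eqref{eq:lead}.

\vspace{0.25cm}

\noindent {\bf Claim 2.} If $h'(q,q)\equiv 0$, then $K\equiv 0$.

\vspace{0.1cm}

If $q\equiv 0$, then $Y$ is a multiple of $\nu$, so $K=X\cdot Y\equiv 0$. Suppose that $q\not\equiv 0$. Choose $W^1,\ldots,W^n\in(\cF')^{n+2}$ with $W^j\cdot Y=0$ and $W^j\cdot Y_\ell=\delta_{j\ell}$. Then $W^j\cdot\nu\equiv q^j$, so the element
$$ f=\sum_{j,\ell}h'_{j\ell}\,(W^j\cdot\nu)(W^\ell\cdot\nu) $$
lies in $\fp$. Let $\zeta=\sum_{j,\ell}h'_{j\ell}q^\ell W^j\in\Bbbk^{n+2}$. Since $h'$ and the $W^j$ do not depend on $z$, we have $\partial_{z_i}f\equiv 2\nu_i\cdot\zeta$. By \eqref{eq:tangent}, there is $\mu\in\Bbbk$ such that $2\nu_i\cdot\zeta\equiv\mu\,\nu_i\cdot P$ for all $i$. Also, $\nu\cdot\zeta\equiv h'(q,q)\equiv 0$ and $\nu\cdot P\equiv 0$. So the vector $\zeta'=2\zeta-\mu P$ is annihilated by $\nu,\nu_1,\ldots,\nu_n$. By \eqref{eq:nondeg}, it is a multiple of $X$.

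Now $\zeta'\cdot Y_j\equiv 2\sum_\ell h'_{j\ell}q^\ell$ is non-zero for some $j$, so $\zeta'\not\equiv 0$. On the other hand, $\zeta'\cdot Y\equiv 0$. Hence $K=X\cdot Y\equiv 0$.

\vspace{0.25cm}

\noindent {\bf Claim 3.} If $K\equiv 0$, then $h(p,p)\equiv 0$.

\vspace{0.1cm}

We may assume that $p\not\equiv 0$, so \eqref{eq:tangent} applies. Taking $f=K$ and using \eqref{eq:dN}, we get
$$ X_i\cdot Y\equiv-\mu\sum_kh_{ik}p^k,\qquad 1\leq i\leq n, $$
for some $\mu\in\Bbbk$. Therefore
$$ 0=P\cdot Y\equiv p^0K+\sum_ip^i\,X_i\cdot Y\equiv-\mu\,h(p,p). $$
It remains to rule out $\mu\equiv 0$. In that case $Y$ annihilates all the $X_\alpha$, so $Y$ and $\nu$ are proportional over $\Bbbk$. Then $q\equiv 0$, and \eqref{eq:dN} gives $\partial_{w_j}N\equiv 0$ for all $j$. The minors $\nu^aY^b-\nu^bY^a$ lie in $\fp$, so by \eqref{eq:tangent} their derivatives in $w_j$ also vanish in $\Bbbk$:
$$ \nu^aY^b_j-\nu^bY^a_j\equiv 0,\qquad 0\leq a,b\leq n+1 . $$
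Thus $Y_j$ is proportional to $\nu$, and hence to $Y$. This contradicts the linear independence of $Y_0,\ldots,Y_n$, and the claim is proved.

\vspace{0.25cm}

By Claim 1, one of $K$, $h(p,p)$, $h'(q,q)$ vanishes in $\Bbbk$. By Claims 2 and 3, we have $h(p,p)\equiv 0$ in each case. This proves the proposition.
\end{proof}

\vspace{0.3cm}

\section{Hypersurfaces with \texorpdfstring{$r=n$}{r = n}: the quadric}\label{quadric}

We now turn the divisibility of Proposition \ref{prop2} into projective geometry. The following proposition finishes the case $r=n$.

\begin{proposition}\label{prop3}
Suppose that $\det h$ has no zeros on $U$ and that some power of $Q(P)$ is divisible by $N$ in $\cA$. Then $[X](U)$ lies in a standard quadric.
\end{proposition}

\begin{proof}
Let $\Sigma\subset\CP^{n+1}$ be the Zariski closure of the set $\{[P(w)]\mid w\in U\}$. It is irreducible because $U$ is connected, and $\dim\Sigma\geq n$ because the Gauss map is an immersion. By a {\em general} $z$ we mean a point of $U$ outside a proper analytic subset. For general $z$, the form \eqref{eq:Q} specializes to a complex quadratic form $Q_z$, and
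$$ \Gamma_z=\{[\xi]\in T_z\mid Q_z(\xi)=0\} $$
is the asymptotic cone of $M$ at $z$. We also note that
\begin{equation}\label{eq:nofixed}
\mbox{for every non-zero }\xi\in\C^{n+2},\mbox{ the function }\nu\cdot\xi\mbox{ is not identically zero on }U.
\end{equation}
Indeed, otherwise $\nu_i\cdot\xi=0$ for all $i$ as well, and $[X]=[\xi]$ would be constant by \eqref{eq:nondeg}.

\vspace{0.25cm}

\noindent {\bf Claim 1.} For general $z$, we have $\Sigma\cap T_z\subset\Gamma_z$.

\vspace{0.1cm}

Choose an index $a$ such that $P^a$ is not identically zero. The ratios $P^b/P^a$ generate a subfield $\cK\subset\cF'$, which is the field of rational functions on $\Sigma$. By assumption,
$$ Q(P/P^a)^m=(\nu\cdot P/P^a)\,G $$
for some $m\geq 1$ and some $G\in\cF\otimes\cF'$. Let $\pi:\cF'\to\cK$ be a $\cK$-linear map with $\pi(1)=1$. The map $\mathrm{id}\otimes\pi$ is linear over $\cF\otimes\cK$, and both $Q(P/P^a)$ and $\nu\cdot P/P^a$ lie in this ring. Applying it to the equation above, we may assume that $G=\sum_lf_l\otimes g_l$ with $f_l\in\cF$ and $g_l\in\cK$.

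Let $\Sigma_0\subset\Sigma$ be a proper Zariski closed subset outside which $\xi^a\neq 0$ and all the $g_l$ are regular. It does not depend on $z$. For general $z$ and all $[\xi]\in\Sigma\setminus\Sigma_0$, normalized by $\xi^a=1$, we have
$$ Q_z(\xi)^m=(\nu(z)\cdot\xi)\sum_lf_l(z)g_l(\xi). $$
Hence $(\Sigma\cap T_z)\setminus\Sigma_0\subset\Gamma_z$.

Every irreducible component of $\Sigma\cap T_z$ has dimension at least $\dim\Sigma-1$. So a component contained in $\Sigma_0$ would be one of the finitely many irreducible components of $\Sigma_0$. By \eqref{eq:nofixed}, none of these lies in $T_z$ for general $z$. Thus $(\Sigma\cap T_z)\setminus\Sigma_0$ is dense in $\Sigma\cap T_z$, and the claim follows.

\vspace{0.25cm}

\noindent {\bf Claim 2.} $\Sigma$ is a quadric hypersurface containing $[X](U)$.

\vspace{0.1cm}

Fix a general $z$, and use the homogeneous coordinates $p^0,\ldots,p^n$ on $T_z$ given by $\xi=\sum p^\alpha X_\alpha(z)$. By \eqref{eq:QT}, the equation of $\Gamma_z$ is $h(p,p)=0$. In particular $\Gamma_z\neq T_z$, so Claim 1 shows that $\Sigma\neq\CP^{n+1}$. Therefore $\Sigma$ is a hypersurface, defined by an irreducible homogeneous polynomial $F$, say of degree $k\geq 1$.

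By Claim 1 and the Nullstellensatz, the restriction of $F$ to $T_z$ is non-zero, and each of its irreducible factors divides $h(p,p)$. Since $h(p,p)$ does not involve $p^0$, neither does this restriction. In other words,
\begin{equation}\label{eq:cone}
F\Big(X+\sum_ip^iX_i\Big)\ \mbox{ is a homogeneous polynomial of degree }k\mbox{ in }p^1,\ldots,p^n .
\end{equation}
Setting $p=0$ gives $F(X(z))=0$ for general $z$, hence for all $z$. So $[X](U)\subset\Sigma$.

As $[X](U)$ has dimension $n$, it is not contained in the singular locus of $\Sigma$. For general $z$ we thus have $dF_X=c\,\nu$ with $c\neq 0$. Differentiating the identity $F(X)=0$ twice gives
$$ d^2F_X(X_i,X_j)=-dF_X(X_{ij})=-c\,h_{ij}. $$
So the quadratic part of the polynomial in \eqref{eq:cone} is $-\frac c2\,h(p,p)$, which is non-zero. Hence $k=2$.

\vspace{0.25cm}

\noindent {\bf Claim 3.} $\Sigma$ is a standard quadric.

\vspace{0.1cm}

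Write $F(\xi)=(S\xi)\cdot\xi$ with $S$ symmetric. Then $\nu$ is proportional to $SX$, so $S$ is invertible by \eqref{eq:nofixed}. By its definition, $\Sigma$ contains the points $[\overline\nu]=[\overline{SX}]$. Conjugating the equation $F(\overline{SX})=0$, we obtain
$$ (S\overline SS\,X)\cdot X=0\qquad\mbox{on }U. $$
The set $[X](U)$ is Zariski dense in $\Sigma$, and $S\overline SS$ is symmetric. So $S\overline SS=bS$ for a constant $b$, that is, $\overline SS=bI$. By Takagi's factorization, $S={}^t\!A\,\Delta A$, where $A$ is unitary and $\Delta$ is diagonal with positive entries. Then $\overline SS=A^{-1}\Delta^2A$, so $\Delta$ is a scalar matrix. Therefore $A$ maps $\Sigma$ onto $Q^n$. This proves the claim and the proposition.
\end{proof}

We can now assemble the proof of Theorem \ref{thm2}. If $r<n$, the image of $M$ lies in a hyperplane by Proposition \ref{prop1}. If $r=n$, Propositions \ref{prop2} and \ref{prop3} show that an open subset of $M$ is mapped into a standard quadric, and since $M$ is connected, so is all of $M$. In either case the image is open, because $M$ is immersed in a smooth hypersurface of the same dimension. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.

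In Corollary \ref{cor}, each of the conditions (1), (2), and (3) implies (4) by Theorem \ref{thm2}. Conversely, all the $\lambda_i$ equal $0$ on a hyperplane. On $Q^n$ the vector $\nu$ is proportional to $X$, so $g^\vee=g$ and all the $\lambda_i$ equal $1$. Hence (4) implies the other three conditions.

\end{document}
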